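\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm-main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dS}{\mathsf{d}_\Sigma}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\Hess}{Hess}
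\DeclareMathOperator{\Ric}{Ric}

\title{A short proof of Lorentzian Gromov--Hausdorff pre-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the pre-compactness theorem of Mondino and S\"amann
for Lorentzian pre-length spaces with controlled covers by causal diamonds.
A single extraction of a subsequence replaces their inductive construction,
and the nets need not be nested. An example shows that a condition on the
vertices of the nets, implicit in the original proof, has to be part of the
statement. Forward complete limits with the point distinction property are
obtained from order ideals, for which completeness amounts to taking a union.
As applications, we derive pre-compactness of globally hyperbolic spacetimes
under causal assumptions and under curvature assumptions. In the second case
we use an intrinsic cover, and no analysis of the cut locus is needed.
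\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Gromov's pre-compactness theorem, a uniformly bounded sequence of compact
metric spaces subconverges as soon as the number of $\eps$-balls needed to
cover them is uniformly bounded for each $\eps$, see \cite{Gro} and
\cite[Thm.\ 7.4.15]{BBI}. For synthetic spacetimes, such as the Lorentzian
pre-length spaces of Kunzinger and S\"amann \cite{KS}, there are by now several
counterparts. Those of Minguzzi--Suhr \cite{MiS}, M\"uller \cite{Mue},
Che--Perales--Sormani \cite{CPS} and Ketterer \cite{Ket} involve an associated
or auxiliary positive definite distance.

Mondino and S\"amann \cite{MS} work with the time-separation alone. They
replace balls by causal diamonds, define pointed Lorentzian Gromov--Hausdorff
(pLGH) convergence, and prove a pre-compactness theorem for it
\cite[Thm.\ 6.2]{MS}. They apply it to two classes of smooth spacetimes
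\cite[Thms.\ 8.4, 8.9]{MS}, and Che, Gieger and S\"amann \cite{CGS} have since
applied it to generalized cones. The limit in \cite{MS} is built by induction
over the covering sets, with new diagonal arguments at each stage. To make it
forward complete and point distinguishing, one then passes through a space of
monotone sequences, an interlacing relation, a further diagonal construction
and a second quotient \cite[Secs.\ 5, 7]{MS}. The purpose of this note is to
shorten this route.

\subsection*{Main results and outline of the paper}

Sections \ref{sec-lpls} and \ref{sec-conv} contain the definitions. In Section
\ref{sec-pre} we prove the main theorem.

\begin{mainthm}[Pre-compactness]
Let $\X$ be a class of covered Lorentzian pre-length spaces. Suppose that for
all $k$ and $\eps$, with constants independent of the space, the covering set
$U_k$ has timelike diameter at most $T_k$ and has an $\eps$-net of at most
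$N(k,\eps)$ diamonds with vertices in $U_{\kappa(k,\eps)}$. Then every sequence
in $\X$ has a subsequence converging strongly in the pLGH sense to a countable,
causal, covered Lorentzian pre-length space.
\end{mainthm}

The statement of \cite[Thm.\ 6.2]{MS} does not say where the vertices lie. Its
proof treats them as points of $U_k$, which is the case $\kappa(k,\eps)=k$.
With no condition at all on the vertices the statement is false (Example
\ref{ex-vert}), and Remark \ref{rem-bdd} shows how far ours can be relaxed. On
the other hand, we do not need the hypothesis of \cite{MS} that the nets are
nested in $k$, and our limit has the point distinction property from the start.
Our reading of the definition of convergence is set out in Remark
\ref{rem-read}.

As in Gromov's argument and in \cite{MiS,Mue,MS}, the limit is obtained by
letting countably many distances converge. The simplification is to take all
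vertices at once, as a countable subset of $\prod_n X_n$, and to read off the
cover and the nets afterwards.

In Section \ref{sec-compl} we complete the limit by its order ideals. This is a
classical device of domain theory \cite{AJ}, close to the ideal points of
Geroch--Kronheimer--Penrose \cite{GKP}. Order completions of spacetimes are
studied in \cite{Gig,GOPXZ,Min}, and time-separations on causal completions in
\cite{ABS,BFH}. Here the device makes both the diagonal construction and the
quotients of \cite[Sec.\ 7]{MS} unnecessary.

Section \ref{sec-geo} derives the two geometric pre-compactness theorems. As in
\cite[Sec.\ 8]{MS}, convergence is strong before completion and ordinary after
it. Under curvature assumptions the choice of the cover matters (Remark
\ref{rem-cover}), and we give one that works for the whole class. The
uniqueness statements of \cite{MS} are not treated here.

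\section{Lorentzian pre-length spaces}\label{sec-lpls}

We follow the terminology of \cite{MS}.

\begin{defi}[Lorentzian pre-length space]
Let $\ell\colon X\times X\to\{-\infty\}\cup[0,\infty]$ satisfy
$\ell(x,x)\ge0$ and the reverse triangle inequality
$\ell(x,y)+\ell(y,z)\le\ell(x,z)$, where $-\infty+\infty=-\infty$. Put
$\tau=\max(\ell,0)$, and write $x\le y$ if $\ell(x,y)\ge0$ and $x\ll y$ if
$\ell(x,y)>0$. Futures and pasts for $\le$ and $\ll$ are denoted by $J^\pm(x)$
and $I^\pm(x)$, and $J(p,q)=J^+(p)\cap J^-(q)$ is a \emph{causal diamond}. If
$X$ carries a topology in which all $I^\pm(x)$ are open, $(X,\ell)$ is a
\emph{Lorentzian pre-length space}. The coarsest such topology is the
\emph{chronological} one.
\end{defi}

The space is \emph{causal} if $\le$ is antisymmetric. It then has the
\emph{point distinction property}: distinct points $x,y$ satisfy
$\ell(x,z)\ne\ell(y,z)$ or $\ell(z,x)\ne\ell(z,y)$ for some $z$. Indeed, if
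$x\not\le y$ one can take $z=y$. The space is \emph{forward complete} if every
$\le$-increasing sequence with an upper bound converges. A set $A$ is
\emph{causally convex} if $J(x,y)\subseteq A$ for $x,y\in A$, and its
\emph{timelike diameter} is $\diam^\tau(A)=\sup_{A\times A}\tau$.

\begin{defi}[Covered space]
A \emph{covered} Lorentzian pre-length space comes with a point $o$ and sets
$o\in U_0\subseteq U_1\subseteq\cdots$ of finite timelike diameter whose union
is $X$.
\end{defi}

In a covered space $\ell<\infty$, and therefore $\ell(x,x)=0$.

\section{Convergence}\label{sec-conv}

An \emph{$\eps$-net} for $A\subseteq X$ is a family $S=(J(p_i,q_i))_i$ of
diamonds with $\tau(p_i,q_i)\le\eps$ that cover $A$ and each meet $A$. The set
of its \emph{vertices} $p_i,q_i$ is denoted by $V(S)$. A \emph{correspondence}
between two sets is a relation that projects onto both. The \emph{distortion}
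of a relation $R$ between $(X,\ell)$ and $(X',\ell')$ is
\[
 \dis(R)=\sup\{|\ell(x,y)-\ell'(x',y')| : (x,x'),(y,y')\in R\},
\]
with $|(-\infty)-(-\infty)|=0$. The distortion of a map is that of its graph.

\begin{defi}[LGH and pLGH convergence, {\cite[Defs.\ 3.6, 3.12]{MS}}]
\label{def-conv}
Sets $A_n\subseteq X_n$ \emph{converge} to $A\subseteq X$ if for each $m\ge1$
there are a finite $\frac1m$-net $S^m$ for $A$ and, for large $n$, finite
$\frac1m$-nets $S^m_n$ for $A_n$ and correspondences $R^m_n$ between $V(S^m)$
and $V(S^m_n)$, such that:
\begin{enumerate}[(a)]
\item $|S^m_n|=|S^m|$;
\item $\dis(R^m_n)\to0$ as $n\to\infty$;
\item (extension) maps $V(S^m)\to V(S^m_n)$ with graph in $R^m_n$ extend to
maps $V(S^m)\cup V(S^{m+1})\to V(S^m_n)\cup V(S^{m+1}_n)$ whose distortion
tends to $0$ as $n\to\infty$;
\item (forward density) with $\V=\bigcup_mV(S^m)$, each $x\in A\setminus\V$ is
a limit of points $x_j\in\V$ with $x_j\le x_{j+1}\le x$.
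\end{enumerate}
The convergence is \emph{strong} if (d) holds with $\ll$ in place of $\le$.
Covered spaces $X_n$ with covers $(U_{k,n})_k$ converge (strongly) in the
\emph{pLGH sense} to $X$ with cover $(U_k)_k$ if $U_{k,n}$ converges (strongly)
to $U_k$ for every $k$.
\end{defi}

\begin{rem}[On the reading of the definition]\label{rem-read}
As in the proofs of \cite{MS}, conditions (c) and (d) refer to the chosen nets.
Condition (c) is stated there in words, as the requirement that the vertices
still converge when a net is enlarged, and then as an inequality
$\dis(f^{m+1}_{n'})\le\dis(f^m_{n'})$ for some $n'\ge n$. Extending a map never
lowers its distortion, so this inequality taken literally would demand
equality, which the construction in \cite{MS} does not provide either. We use
the first formulation, which is the one needed in the proof of
\cite[Thm.\ 4.7]{MS}.
\end{rem}

\section{Pre-compactness}\label{sec-pre}

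\begin{thm}[Pre-compactness]\label{thm-main}
Let $\X$ be a class of covered Lorentzian pre-length spaces. Suppose there are
$T_k\ge0$ and $N(k,\eps),\kappa(k,\eps)\in\N$ such that, in every member of
$\X$ and for all $k\in\N$ and $\eps>0$:
\begin{enumerate}[(i)]
\item $\diam^\tau(U_k)\le T_k$;
\item $U_k$ has an $\eps$-net of at most $N(k,\eps)$ diamonds, with vertices in
$U_{\kappa(k,\eps)}$.
\end{enumerate}
Then every sequence in $\X$ has a subsequence converging strongly in the pLGH
sense to a countable, causal, covered Lorentzian pre-length space.
\end{thm}

\begin{proof}
\textbf{Step 1.} The limit.
Let $(X_n,\ell_n,o_n,(U_{k,n})_k)$ be the sequence. List the $\frac1m$-net of
$U_{k,n}$ as $J(p^{kmi}_n,q^{kmi}_n)$, $1\le i\le N(k,\frac1m)$, with
repetitions if necessary, and pick a point $r^{kmi}_n\in U_{k,n}$ in each
diamond. Let $\D\subseteq\prod_nX_n$ be the countable set of all the sequences
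$o$, $p^{kmi}$, $q^{kmi}$, $r^{kmi}$.

For $a,b\in\D$ there is a $k$ with $a_n,b_n\in U_{k,n}$ for all $n$, so
$\ell_n(a_n,b_n)$ stays in the compact set $\{-\infty\}\cup[0,T_k]$. A
countable product of such sets is sequentially compact. Hence, along one
subsequence,
\[
 \ell(a,b):=\lim_{n\to\infty}\ell_n(a_n,b_n)\quad\text{exists for all }a,b\in\D.
\]
The reverse triangle inequality and $\ell(a,a)=0$ pass to the limit. Since
$-\infty$ is an isolated value,
\begin{equation}\label{eq-order}
 a\le b\iff a_n\le b_n\text{ for infinitely many }n
 \iff a_n\le b_n\text{ for all large }n.
\end{equation}
Let $X$ be $\D$ with $a$ and $b$ identified when $a\le b\le a$. By the reverse
triangle inequality $\ell$ descends to $X$. Give $X$ the chronological
topology, and let $U_k\subseteq X$ be the image of
\[
 \D_k:=\{a\in\D: a_n\in U_{k,n}\text{ for all large }n\}.
\]
These sets increase, contain $[o]$, exhaust $X$ and have timelike diameter at
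most $T_k$. So $X$ is a countable, causal, covered space.

\smallskip
\textbf{Step 2.} Convergence.
Fix $k$ and enumerate $\D_k$ as $u^1,u^2,\dots$, allowing repetitions. Let
$(a,b)$ run through the pairs
\[
 (p^{kmi},q^{kmi}),\quad i\le N(k,\tfrac1m),
 \qquad\text{and}\qquad (u^j,u^j),\quad j\le m,
\]
and let $S^m$ consist of the diamonds $J([a],[b])$ and $S^m_n$ of the diamonds
$J(a_n,b_n)$. For large $n$, $S^m_n$ is a $\frac1m$-net for $U_{k,n}$. The
diamonds of $S^m$ have $\tau\le\frac1m$ and meet $U_k$ in $[r^{kmi}]$ or
$[u^j]$. They also cover $U_k$: for $u\in\D_k$, some $i$ satisfies
$p^{kmi}_n\le u_n\le q^{kmi}_n$ for infinitely many $n$, and \eqref{eq-order}
applies.

The two nets have the same index set, which gives (a).\footnote{The same holds
if only distinct diamonds are counted. Non-empty diamonds $J(p,q)$ and
$J(p',q')$ coincide exactly when $p\le p'\le p$ and $q\le q'\le q$, and
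\eqref{eq-order} applies.} Let $R^m_n$ consist of the pairs $([a],a_n)$, where
$a$ is an entry of one of the listed pairs. For every finite $E\subseteq\D$ the
relation $\{([a],a_n):a\in E\}$ has distortion tending to $0$. Applied to
$R^m_n$ this gives (b), and applied to $R^m_n\cup R^{m+1}_n$ it gives (c).
Finally, every point of $U_k$ is a vertex of some $S^m$, so (d) holds vacuously
in its strong form.
\end{proof}

\begin{ex}[The vertices must be controlled]\label{ex-vert}
Let $X_n=\{p,q,p',q'\}\sqcup B\sqcup B'$ be discrete, with $|B|=|B'|=n\ge1$.
Put $\ell_n=0$ on the diagonal and on the pairs
\[
 (p,b),\ (b,q),\ (p,q),\ (p',b'),\ (b',q'),\ (p',q')\qquad(b\in B,\ b'\in B').
\]
Put $\ell_n(p,q')=n$, and $\ell_n=-\infty$ on all other pairs. The only chains
of three distinct points are $p\le b\le q$ and $p'\le b'\le q'$, so the reverse
triangle inequality holds. Take $o_n\in B$, and let $U_{k,n}=B\cup B'$ for
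$k<n$ and $U_{k,n}=X_n$ for $k\ge n$.

Then $\diam^\tau(U_{k,n})\le k$, and $\{J(p,q),J(p',q')\}$ is an $\eps$-net for
$U_{k,n}$ for all $k$ and $\eps$. So all hypotheses printed in
\cite[Thm.\ 6.2]{MS} hold. Any other diamond contains at most one point of
$B\cup B'$. Hence a net for $U_{0,n}$ with fewer than $n$ diamonds contains
these two, and has two vertices at time-separation $n$. As $\ell$ is bounded
above on every finite subset of a covered space, no subsequence satisfies (a)
and (b).
\end{ex}

\begin{rem}[Bounded vertices suffice]\label{rem-bdd}
If one waives the normalization that each diamond of a net meets the set it
covers, this kind of divergence is the only obstruction. Drop the condition
involving $\kappa$, and assume only that $\sup_n\tau_n(a_n,b_n)<\infty$
whenever $a,b$ are among the sequences $p^{kmi},q^{kmi}$. The same then holds
for all $a,b\in\D$, since $o_n$ and $r^{kmi}_n$ lie between vertices. Add to
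$\D_k$ the first $k$ elements $a$ of an enumeration of $\D$, and add the pairs
$(a,a)$ to each list in Step 2 for this $k$. The proof goes through, and $U_k$
has finite timelike diameter because finitely many diamonds cover it.
\end{rem}

\section{Completion of the limit}\label{sec-compl}

Let $(X,\ell)$ be countable and causal, with $\ell<\infty$. An \emph{ideal} is
a non-empty set $x\subseteq X$ that contains $J^-(a)$ for each $a\in x$, and in
which any two elements have a common upper bound. Let $\ol X$ be the set of
ideals having an upper bound in $X$, and define
\begin{equation}\label{eq-lbar}
 \ol\ell(x,y):=\sup_{b\in y}\,\inf_{a\in x}\tau(a,b)\quad\text{if }x\subseteq y,
 \qquad \ol\ell(x,y):=-\infty\quad\text{otherwise}.
\end{equation}
Thus the causal relation of $\ol X$ is inclusion. Give $\ol X$ the topology
generated by the sets $I^\pm(y)$, $\{x:a\in x\}$ and $\{x:a\notin x\}$, for
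$y\in\ol X$ and $a\in X$.

\begin{prop}[Completion by ideals]\label{prop-ideal}
$(\ol X,\ol\ell)$ is a causal, Hausdorff, forward complete Lorentzian
pre-length space with closed causal relation. The map $a\mapsto J^-(a)$ is
injective and preserves $\ell$. Each $x\in\ol X$ is the union, and the limit,
of a sequence $J^-(a_j)$ with $(a_j)$ increasing.
\end{prop}

\begin{proof}
Since $\tau(a,b)$ is non-increasing in $a$ and non-decreasing in $b$, we have
$\ol\ell(J^-(a),J^-(b))=\ell(a,b)$. Injectivity follows from causality. For
$x\subseteq y\subseteq z$, formula \eqref{eq-lbar} shows that $\ol\ell(x,z)$ is
at least $\ol\ell(x,y)$ and at least $\ol\ell(y,z)$. It therefore suffices to
prove the reverse triangle inequality when both of these are positive. If
$b\in y$ and $c\in z$ satisfy $\alpha:=\inf_{a\in x}\tau(a,b)>0$ and
$\beta:=\inf_{b'\in y}\tau(b',c)>0$, then
$\ell(a,c)\ge\ell(a,b)+\ell(b,c)\ge\alpha+\beta$ for all $a\in x$, as required.

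If $x\not\subseteq y$, choose $a\in x\setminus y$. The disjoint open sets
$\{x':a\in x'\}$ and $\{y':a\notin y'\}$ separate $x$ from $y$, and inclusion
fails on their product. So $\ol X$ is Hausdorff and inclusion is closed.

Let $x_0\subseteq x_1\subseteq\cdots$ be bounded in $\ol X$. Then
$x=\bigcup_jx_j$ lies in $\ol X$, and we claim that $x_j\to x$. The generating
sets $I^-(y)$ and $\{a\notin\cdot\,\}$ are closed downwards, so they contain
all $x_j$ if they contain $x$. If $a\in x$, then $a\in x_j$ for large $j$. If
$y\ll x$, some $b\in x$ has $\inf_{a\in y}\tau(a,b)>0$, and $y\ll x_j$ as soon
as $b\in x_j$. This proves the claim. The last assertion follows, because a
countable directed set has a cofinal increasing sequence.
\end{proof}

\begin{cor}[Forward complete limits]\label{cor-compl}
In Theorem \ref{thm-main}, assume also that the covering sets are causally
convex. Then the same subsequence converges in the pLGH sense to $\ol X$, which
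is forward complete and has the point distinction property.
\end{cor}

\begin{proof}
By \eqref{eq-order} the sets $U_k\subseteq X$ are causally convex. Let
$\ol U_k$ consist of those $x\in\ol X$ that equal $\bigcup_jJ^-(a_j)$ for an
increasing sequence $(a_j)$ in $U_k$. These sets increase, contain the image of
$U_k$, and have timelike diameter at most $T_k$. They exhaust $\ol X$: if $b$
bounds $(a_j)$ and $a_0,b\in U_k$, then all $a_j$ lie in $U_k$.

Keep the vertices and correspondences of Step 2 above, so that (a)--(c) are
unchanged. For $x=\bigcup_jJ^-(a_j)\in\ol U_k$, one diamond $J(p,q)$ of $S^m$
contains infinitely many $a_j$. Hence $J^-(p)\subseteq x\subseteq J^-(q)$, and
$S^m$ covers $\ol U_k$. The $a_j$ are vertices and $J^-(a_j)\to x$, which
is (d).
\end{proof}

\section{Geometric pre-compactness}\label{sec-geo}

A globally hyperbolic spacetime, with its manifold topology and with
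$\ell=-\infty$ on pairs that are not causally related, is a Lorentzian
pre-length space. We call a class of covered spaces \emph{pre-compact} if the
conclusions of both Theorem \ref{thm-main} and Corollary \ref{cor-compl} hold
for it.

\subsection{Causal assumptions}

\begin{thm}[cf.\ {\cite[Thm.\ 8.4]{MS}}]\label{thm-causal}
Fix functions $C\colon(0,\infty)\to(0,\infty)$ and $N\colon(0,\infty)\to\N$.
Consider the globally hyperbolic spacetimes
$(\R\times\Sigma,\,g=-\beta\,\dd t^2+h_t)$, with $\Sigma$ compact and
$0<\beta\le1$, such that:
\begin{enumerate}[(i)]
\item for each $\eps>0$, at most $N(\eps)$ balls of radius $\eps$ cover
$(\Sigma,h_0)$;
\item for each $T>0$, every causal vector of $-C(T)^2\dd t^2+h_0$ over
$[-T,T]\times\Sigma$ is $g$-causal.
\end{enumerate}
With $o\in\{0\}\times\Sigma$ and $U_k=[-k,k]\times\Sigma$, this class is
pre-compact.
\end{thm}

\begin{proof}
The slabs are causally convex, and $\beta\le1$ gives $\tau(x,y)\le t(y)-t(x)$
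for $x\le y$. So $\diam^\tau(U_k)\le2k$. Let $\eps\le1$ and $C=C(k+1)$, and let
$Z$ be the set of centres of a cover as in (i) with radius $C\eps/4$. Given
$(t,\sigma)\in U_k$, choose $s\in\frac\eps2\Z$ with $|s-t|\le\eps/4$ and
$z\in Z$ within $C\eps/4$ of $\sigma$. By (ii), traversing a shortest path
between $z$ and $\sigma$ at constant speed shows that
\[
 (s-\tfrac\eps2,z)\le(t,\sigma)\le(s+\tfrac\eps2,z).
\]
These diamonds form an $\eps$-net with at most $(4k/\eps+2)\,N(C\eps/4)$
members and with vertices in $U_{k+1}$. Apply Theorem \ref{thm-main} and
Corollary \ref{cor-compl}.
\end{proof}

\subsection{Curvature assumptions}

Fix $d\ge1$ and $K,K_\perp,\Lambda,D>0$. As in \cite[Thm.\ 8.9]{MS}, consider
the smooth globally hyperbolic spacetimes $(M^{d+1},g)$ with a compact
spacelike Cauchy hypersurface $\Sigma$ such that:
\begin{enumerate}[(H1)]
\item $g(R(Y,T)T,Y)\ge-K_\perp$ for all orthonormal $T,Y$ with $T$ timelike,
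where $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$;
\item $\Ric\ge-Kg$ along $\Sigma$;
\item the second fundamental form of $\Sigma$ has norm at most $\Lambda$;
\item the intrinsic distance $\dS$ of $\Sigma$ is at most $D$.
\end{enumerate}

We use the following standard facts, see \cite[Ch.\ 14]{ONe}. The function
$\tau$ is finite and continuous, and causally related points are joined by
maximizing geodesics. Let $\nu$ be the future unit normal of $\Sigma$, and put
\[
 \gamma_\sigma(s)=\exp(s\nu_\sigma),\qquad
 t(x)=\max_{\sigma\in\Sigma}\tau(\sigma,x)-\max_{\sigma\in\Sigma}\tau(x,\sigma).
\]
Each $x$ equals $\gamma_\sigma(t(x))$ for some $\sigma\in\Sigma$, called a
\emph{foot} of $x$, and $t(\gamma_\sigma(s))=s$ for $s$ between $0$ and $t(x)$.
The reverse triangle inequality gives
\begin{equation}\label{eq-steep}
 \tau(x,y)\le t(y)-t(x)\qquad\text{for }x\le y.
\end{equation}
(If $\Sigma$ separates $x$ from $y$, split a maximizer at $\Sigma$.)

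Put $W_0=\emptyset$ and, for $k\ge1$,
\[
 W_k=\{x:\ \tau(p,x)\ge\tfrac1k\text{ and }\tau(x,q)\ge\tfrac1k
 \text{ for some }p,q\text{ with }t(p)\ge-k,\ t(q)\le k\}.
\]
These sets increase, are causally convex, exhaust $M$ and have timelike
diameter at most $2k$. Fix any $o\in M$. Let $U_k=W_k$ if $o\in W_k$, and
$U_k=\{o\}$ otherwise.

\begin{thm}[cf.\ {\cite[Thm.\ 8.9]{MS}}]\label{thm-curv}
With these covers, the class of spacetimes satisfying {\rm(H1)--(H4)} is
pre-compact.
\end{thm}

\begin{rem}[The choice of the cover]\label{rem-cover}
The statement in \cite{MS} leaves the covers open. If they may be chosen
freely, any sequence converges strongly to a point: take $U_{k,n}=\{o_n\}$ for
$k\le n$. If they must contain $\Sigma$, as the slabs in the proof there do,
the statement fails. Indeed, the flat spacetimes
$(-\frac1n,\frac1n)\times\R^d/\Z^d$ satisfy (H1)--(H4), and each of their
diamonds meets $\Sigma$ within a ball of radius $\frac1n$. The sets $W_k$ avoid
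both problems. When the normal exponential map is a diffeomorphism
$\R\times\Sigma\to M$, they are the slabs $\{|t|\le k-\frac1k\}$.
\end{rem}

It remains to bound the size of nets. Rescaling $g$ only reindexes the $W_k$ up
to uniform inclusions, so we may assume $K_\perp=1$. The first lemma is the
usual Hessian comparison \cite{EGK,AHP}, in Calabi's form with support
functions. Recall that a continuous function on an interval is convex if at
each point it has a smooth lower support function with non-negative second
derivative.

\begin{lem}[Hessian comparison]\label{lem-hess}
Let $F=\cosh\tau(\cdot,y)$. Let $x\ll y$ and $r=\tau(x,y)$, and let $T$ be the
initial velocity of a unit speed maximizer from $x$ to $y$. Then there is a
smooth $\varphi\le F$ near $x$ such that, at $x$,
\[
 \varphi=F,\qquad \nabla\varphi=(\sinh r)\,T,\qquad \Hess\varphi\ge-F\,g .
\]
Along any future directed unit speed timelike geodesic $c$, the function
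$f=F\circ c$ is convex. If $c(0)=x$, then for $s\ge0$, as long as $f>1$,
\begin{equation}\label{eq-hinge}
 f(s)\ge f(0)\cosh s+\dd\varphi(c'(0))\sinh s .
\end{equation}
\end{lem}

\begin{proof}
Let $P_s$ be parallel transport along the maximizer $\gamma$, and let
$j(s)=\sinh(r-s)/\sinh r$. For small $v\in T_xM$, the curve
$s\mapsto\exp_{\gamma(s)}(j(s)P_sv)$ is timelike and joins $\exp_xv$ to $y$.
Let $L(v)$ be its length, and set $\varphi(\exp_xv)=\cosh L(v)$. The first and
second variation formulas \cite[Ch.\ 10]{ONe} and (H1) give
$\dd L_0(v)=g(T,v)$ and
\[
 \dd^2L_0(v,v)\ge-|v^\perp|^2\int_0^r(j'^2+j^2)\,\dd s=-|v^\perp|^2\coth r,
\]
where $|v^\perp|^2=g(v,v)+g(T,v)^2$. The assertions on $\varphi$ follow.

Thus $f''\ge f$ in the support sense where $f>1$. Where $f=1$, the constant $1$
is a lower support function. Hence $f$ is convex. Moreover, $f''\ge f$ says
that $f(s)/\cosh s$ is a convex function of $\tanh s$, and \eqref{eq-hinge} is
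its tangent line inequality at $0$.
\end{proof}

The next lemma is a hinge estimate of Toponogov type, cf.\ \cite{Har}. It
applies whether or not $\gamma_z$ maximizes, so the cut locus plays no role.

\begin{lem}[Normal geodesics with nearby feet]\label{lem-cone}
For $R,\theta>0$ there is $\delta=\delta(R,\theta,\Lambda)\in(0,\theta]$ with
the following property. If $y$ has foot $\sigma$, $\theta\le t(y)\le R$ and
$\dS(z,\sigma)\le\delta$, then $\gamma_z(s)\ll y$ for all
$s\in[0,t(y)-\theta]$ at which $\gamma_z$ is defined.
\end{lem}

\begin{proof}
Put $r=t(y)$ and $F=\cosh\tau(\cdot,y)$. On $\Sigma$, the function $F$ attains
its maximum $\cosh r$ at $\sigma$. For $z\in\Sigma\cap I^-(y)$ and $\varphi$ as
in Lemma \ref{lem-hess}, write $\nabla\varphi(z)=\xi+\lambda\nu$ with
$\xi\in T_z\Sigma$. Then $\lambda>0$ and $\lambda^2=|\xi|^2+\sinh^2\tau(z,y)$,
so $\lambda\le|\xi|+\sinh r$.

Let $A$ be the supremum of $|\xi|$ over all such $z$ and all maximizers. It is
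finite. Indeed, each inextendible past directed causal geodesic from $y$ meets
$\Sigma$ exactly once and transversally, so the past directed causal vectors
$v\in T_yM$ with $\exp_yv\in\Sigma$ form a compact set. Set
\[
 B=\cosh R+\Lambda(A+\sinh R).
\]
By Lemma \ref{lem-hess} and (H3), $F''\ge-B$ in the support sense along unit
speed geodesics of $\Sigma$. At points with $F=1$ we again use the constant
support function. Hence
\begin{equation}\label{eq-semi}
 F(\exp^\Sigma_zw)\ge F(z)+g(\xi,w)-\tfrac B2|w|^2
 \qquad\text{for all }w\in T_z\Sigma .
\end{equation}
Taking $w=\xi/B$, as in Landau's inequality, we get
\begin{equation}\label{eq-landau}
 |\xi|^2\le2B\,(\cosh r-F(z)).
\end{equation}
Thus $A^2\le2B\cosh R$. Since $B$ is affine in $A$, this bounds $A$ and $B$ in
terms of $R$ and $\Lambda$ alone.

At $\sigma$ we have $\xi=0$ by \eqref{eq-landau}. For $\dS(z,\sigma)\le\delta$,
\eqref{eq-semi} therefore gives $F(z)\ge\cosh r-B\delta^2/2$, which exceeds $1$
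for small $\delta$. Now \eqref{eq-landau} gives $|\xi|\le B\delta$ at $z$. As
$\dd\varphi(\nu)=-\lambda$, inequality \eqref{eq-hinge} yields, for
$s\in[0,r-\theta]$ and as long as $F(\gamma_z(s))>1$,
\begin{align*}
 F(\gamma_z(s))&\ge(\cosh r-\tfrac B2\delta^2)\cosh s-(\sinh r+B\delta)\sinh s\\
 &\ge\cosh\theta-B(\tfrac12\delta^2+\delta)\cosh R .
\end{align*}
For small $\delta$ the last expression is a constant greater than $1$. So
$F\circ\gamma_z$ cannot reach $1$ on this interval.
\end{proof}

\begin{prop}[Upper vertices]\label{prop-upper}
For $k\ge1$ and $\eps>0$ there are $N$ and $\kappa\ge k$, depending only on
$k$, $\eps$ and the constants of the class, and a set $Q\subseteq W_\kappa$ of
at most $N$ points, such that each $x\in W_k$ has some $q\in Q$ with $x\le q$
and $t(q)\le t(x)+\eps$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Reduction.
Let $\eta=\min(\frac\eps5,\frac1{6k})$, let $\kappa\ge\max(4k,1/\eta)$, and put
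\[
 E^+=W_{2k}\cap\{t\ge\eta\},\qquad E^-=W_k\cap\{t\le-2\eta\}.
\]
Suppose that $x\in W_k$ and $-2\eta<t(x)<\eta$. By \eqref{eq-steep}, a
maximizer from $x$ to a point $q$ as in the definition of $W_k$ reaches the
level $t=\eta$ after proper time at most $3\eta\le\frac1{2k}$. The point
reached lies in $E^+$. So it suffices to treat the points of $E^\pm$, with
$2\eta$ in place of $\eps$.

Choose $\alpha\in(0,\frac1{4k}]$ and then $\theta\in(0,\frac\eta2]$ such that
\begin{equation}\label{eq-const}
 2k\alpha\cosh(2k)\le\cosh\eta-1,\qquad
 \frac{4\theta}{\eta}\cosh(2k)<\cosh\alpha-1 .
\end{equation}
Let $\delta=\delta(2k,\theta,\Lambda)$ be given by Lemma \ref{lem-cone}. Fix a
foot for every point. Call two points \emph{close} if their feet, and also
their values of $t$, are at distance at most $\delta$.

The Gauss equation and (H1)--(H3) give
$\Ric^\Sigma\ge-(K+1+(d+1)\Lambda^2)$, as in \cite[Lem.\ 8.6]{MS}. By (H4) and
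the Bishop--Gromov inequality, $\Sigma$ can be partitioned into a controlled
number of sets of diameter at most $\delta$. Hence $E^+$ and $E^-$ can each be
partitioned into a controlled number of sets of mutually close points.

For $x\in E^\pm$ we now find $q_x\in W_\kappa$ with $t(q_x)\le t(x)+\eta$, such
that $x'\le q_x$ for every $x'\in E^\pm$ close to $x$. Taking one $x$ from each
part then defines $Q$.

\smallskip
\textbf{Step 2.} The case $x\in E^-$.
Let $\sigma$ be the foot of $x$, and put $q_x=\gamma_\sigma(t(x)+\eta)$. Then
$x\le q_x$ and $\tau(q_x,\sigma)\ge\eta$, so $q_x\in W_\kappa$. If $x'\in E^-$
is close to $x$, then $t(x')+\theta\le t(x)+\eta\le0$. The time reverse of
Lemma \ref{lem-cone}, applied to $x'$, gives $x'\ll q_x$.

\smallskip
\textbf{Step 3.} The case $x\in E^+$.
Put $r=t(x)$. Let $c$ be a unit speed maximizer from $x$ to a point $q$ with
$\tau(x,q)\ge\frac1{2k}$ and $t(q)\le2k$, and put $q_x=c(\alpha)\in W_{4k}$.
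The function $\cosh t(c(s))=\max_{\sigma\in\Sigma}\cosh\tau(\sigma,c(s))$ is
convex by the time reverse of Lemma \ref{lem-hess}, and it is at most
$\cosh(2k)$. By \eqref{eq-const},
\[
 \cosh t(q_x)\le\cosh r+2k\alpha\cosh(2k)\le\cosh(r+\eta),
\]
so $t(q_x)\le r+\eta$.

Let $x'=\gamma_z(r')\in E^+$ be close to $x$, where $z$ is its foot. The
function $f(s)=\cosh\tau(\gamma_z(s),q_x)$ is convex on $[0,r']$, with values
in $[1,\cosh(2k)]$. The number $s_0=r-\theta$ satisfies
$\frac\eta2\le s_0\le r'\le s_0+2\theta$. Lemma \ref{lem-cone} gives
$\gamma_z(s_0)\ll x$, hence $f(s_0)\ge\cosh\alpha$. By convexity and
\eqref{eq-const},
\[
 f(r')\ge f(s_0)-(r'-s_0)\,\frac{f(0)-f(s_0)}{s_0}
 \ge\cosh\alpha-\frac{4\theta}{\eta}\cosh(2k)>1 .
\]
That is, $x'\ll q_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curv}]
If $U_k=\{o\}$, the diamond $J(o,o)$ is a net. Otherwise $U_k=W_k$ and
$U_\kappa=W_\kappa$. Take $Q$ from Proposition \ref{prop-upper} and a set $P$
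from its time reverse. Consider the diamonds $J(p,q)$ that meet $W_k$ and have
$p\in P$, $q\in Q$ and $t(q)-t(p)\le2\eps$. By \eqref{eq-steep} they form a
$2\eps$-net for $W_k$. It has at most $N^2$ members, and its vertices lie in
$U_\kappa$. Theorem \ref{thm-main} and Corollary \ref{cor-compl} now apply.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AJ} S.~Abramsky and A.~Jung, Domain theory, in \emph{Handbook of Logic
in Computer Science}, vol.~3, Oxford University Press, 1994.

\bibitem{ABS} L.~Ak\'e Hau, S.~Burgos and D.~A.~Solis, Causal completions as
Lorentzian pre-length spaces, arXiv:2205.07148.

\bibitem{AHP} L.~J.~Al\'ias, A.~Hurtado and V.~Palmer, Geometric analysis of
Lorentzian distance function on spacelike hypersurfaces, \emph{Trans. Amer.
Math. Soc.} 362 (2010).

\bibitem{BBI} D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A Course in Metric
Geometry}, American Mathematical Society, 2001.

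\bibitem{BFH} S.~Burgos, J.~L.~Flores and J.~Herrera, The c-completion of
Lorentzian metric spaces, arXiv:2305.02004.

\bibitem{CGS} M.~Che, S.~Gieger and C.~S\"amann, Doubling for chronological
diamonds in Lorentzian geometry, arXiv:2607.21423.

\bibitem{CPS} M.~Che, R.~Perales and C.~Sormani, Gromov's compactness theorem
for the intrinsic timed-Hausdorff distance, 2026.

\bibitem{EGK} F.~Erkeko\u{g}lu, E.~Garc\'ia-R\'io and D.~N.~Kupeli, On level
sets of Lorentzian distance function, \emph{Gen. Relativity Gravitation} 35
(2003).

\bibitem{GKP} R.~Geroch, E.~H.~Kronheimer and R.~Penrose, Ideal points in
space-time, \emph{Proc. Roy. Soc. London Ser. A} 327 (1972).

\bibitem{Gig} N.~Gigli, Hyperbolic Banach spaces, arXiv:2503.10467.

\bibitem{GOPXZ} N.~Gigli, A.~Ohanyan, M.~Picerni, Z.-F.~Xu and M.~Zanardini,
Ideal points, directed completion and the case of the maximally extended
Schwarzschild spacetime, arXiv:2608.04718.

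\bibitem{Gro} M.~Gromov, \emph{Metric Structures for Riemannian and
Non-Riemannian Spaces}, Birkh\"auser, 1999.

\bibitem{Har} S.~G.~Harris, A triangle comparison theorem for Lorentz
manifolds, \emph{Indiana Univ. Math. J.} 31 (1982).

\bibitem{Ket} C.~Ketterer, Convergence of Lorentzian spaces and curvature
bounds for generalized cones, arXiv:2605.11271.

\bibitem{KS} M.~Kunzinger and C.~S\"amann, Lorentzian length spaces, \emph{Ann.
Global Anal. Geom.} 54 (2018).

\bibitem{Min} E.~Minguzzi, Spacetimes via continuous posets: old foundations
and new developments, arXiv:2608.19502.

\bibitem{MiS} E.~Minguzzi and S.~Suhr, Lorentzian metric spaces and their
Gromov--Hausdorff convergence, arXiv:2209.14384.

\bibitem{MS} A.~Mondino and C.~S\"amann, Lorentzian Gromov--Hausdorff
convergence and pre-compactness, arXiv:2504.10380.

\bibitem{Mue} O.~M\"uller, Gromov--Hausdorff metrics and dimensions of
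Lorentzian length spaces, arXiv:2209.12736.

\bibitem{ONe} B.~O'Neill, \emph{Semi-Riemannian Geometry with Applications to
Relativity}, Academic Press, 1983.

\end{thebibliography}}

\end{document}
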